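\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\tS}{\widetilde{\mathcal S}}
\newcommand{\ot}{\otimes}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Rep}{\mathsf{Rep}_\K}
\newcommand{\ARep}{\mathsf{ARep}_\K}
\newcommand{\WRep}{\mathsf{WRep}_\K}
\newcommand{\Nil}{\operatorname{Nil}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Alt}{\operatorname{Alt}}
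\newcommand{\CYB}{\operatorname{CYB}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title[Classification of actions of monoidal categories]{Classification of actions of monoidal categories on representations of Lie-Rinehart algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pei, Sheng, Tang and Zhao showed that a crossed homomorphism into $\g\ot A$ makes the representations of a Lie algebra $\g$ act on the weak representations of a Lie-Rinehart algebra, or the admissible representations of a Leibniz pair, over $A$. We classify all linear, colimit-preserving actions that commute with the tensor product over $A$, for arbitrary $\g$ and $A$ in characteristic zero. If $A$ is seminormal, for instance smooth, every such action comes from a unique crossed homomorphism. The hypothesis is sharp. In general there are new actions, and all of them are obtained from a crossed homomorphism of an enlarged Leibniz pair together with an invariant nilpotent classical $r$-matrix. We also determine when two crossed homomorphisms give isomorphic bifunctors, which answers a question of the same authors, and we describe all the actions for the Witt algebras.
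\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to find all the ways in which the representations of a Lie algebra can act, compatibly with tensor products, on the weak representations of a Lie-Rinehart algebra.

\subsection{Crossed homomorphisms and actions of monoidal categories}
Shen \cite{Sh} and Larsson \cite{La} attached modules over Lie algebras of vector fields to modules over $\mathfrak{gl}_n$. Pei, Sheng, Tang and Zhao found the mechanism behind these constructions. Let $\cS$ be a Lie algebra acting by derivations on a commutative algebra $A$, that is, a Leibniz pair, and let $\g$ be another Lie algebra. By \cite[Theorems 3.26 and 3.36]{PSTZ}, a crossed homomorphism $H:\cS\to\g\ot A$ defines a module category structure
$$F_H:\Rep(\g)\times\ARep(\cS)\to\ARep(\cS),\qquad F_H(V,M)=V\ot M,$$
on the category of admissible representations. When $\cS$ is a Lie-Rinehart algebra, this category is the category $\WRep(\cS)$ of weak representations. Dai, Futorny and Gao \cite{DFG} recently extended the construction to Lie-Rinehart monoids in symmetric monoidal categories.

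These results produce actions from crossed homomorphisms. They leave open whether there are other actions, and whether the action remembers $H$. The second problem is Question (ii) of \cite[Section 6]{PSTZ}.

\subsection{Classification of tensor actions}
The action $F_H$ is linear, preserves colimits and commutes with the tensor product $\ot_A$ of $\ARep(\cS)$. We call any action with these properties a \emph{tensor action}. Some such condition is unavoidable (Example \ref{ex:nontensor}). Recall that $A$ is \emph{seminormal} if it is reduced and every solution of $b^3=c^2$ in $A$ has the form $b=a^2$, $c=a^3$ with $a\in A$. We prove the following, with no finiteness assumption on $A$, $\cS$ or $\g$.

\begin{itemize}
\item If $A$ is seminormal, then $H\mapsto F_H$ is a bijection
$$\{\text{crossed homomorphisms }\cS\to\g\ot A\}\longrightarrow\{\text{tensor actions}\}/\cong .$$
If $A$ is reduced but not seminormal, it is not surjective for any $\cS$ and any $\g\neq0$ (Theorem \ref{thm:sharp}).

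\item For arbitrary $A$, we construct tensor actions $F_{H,r}$. Here $H$ is a crossed homomorphism of an explicit enlargement of the Leibniz pair, and $r$ is an $H$-invariant nilpotent solution of the classical Yang-Baxter equation. Every tensor action is of this form, and the isomorphisms between them are the gauge transformations. This is our main result (Theorem \ref{thm:main}).

\item The bifunctors $F_H$ and $F_{H'}$ are naturally isomorphic if and only if $H$ and $H'$ are gauge equivalent under $\exp(\g\ot\Nil(A))$. For reduced $A$ this means $H=H'$ (Theorem \ref{thm:iso}).
\end{itemize}

\subsection{Fiber functors, seminormality and twists}
The main step concerns monoidal functors from the category of \emph{all} $\g$-modules to $A$-modules. We show that each of them becomes trivial over a finite $A$-algebra having the same field-valued points as $A$ (Theorem \ref{thm:fiber}).

For $\g=\K$, such functors correspond to multiplicative line bundles on the additive group. Ribeiro and Rosengarten \cite[Section 6]{RR}, following Gabber, computed these in terms of seminormalization. Their work is the precedent, for $\g=\K$ and $\cS=0$, for the role of seminormality here. The functional in Lemma \ref{lem:split} is in the spirit of the subintegrality criterion of Roberts and Singh \cite{RS}. The relation between twists and $r$-matrices is due to Drinfeld \cite{Dr1}; see also \cite{Da,ESW}. Proposition \ref{pro:twist} is a form of it over an arbitrary base, and rests on the universal twist of Etingof-Kazhdan and Enriquez \cite{EK,En}. The proof of Theorem \ref{thm:iso} uses the equivariant Poincar\'e-Birkhoff-Witt (PBW) projection in the manner of Campos, Petersen, Robert-Nicoud and Wierstra \cite{CPRW}.

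\subsection{Outline of the paper}
In Section \ref{sec:actions}, we define tensor actions and compare the bifunctors of two crossed homomorphisms. Section \ref{sec:fiber} describes the functors to $A$-modules that underlie tensor actions. In Section \ref{sec:main}, we construct the actions $F_{H,r}$, prove the classification, and decide when ordinary crossed homomorphisms suffice. Section \ref{sec:cartan} applies this to Cartan type Lie algebras, and Section \ref{sec:conclusion} lists what remains open.

Throughout, $\K$ is a field of characteristic $0$ and $\ot=\ot_\K$. Commutative algebras and their modules are unital. We write $U=U(\g)$, with coproduct $\Delta$ and counit $\ve$. For a commutative algebra $B$ we put $U_B=U\ot B$, and denote by $\Nil(B)$ the nilradical and by $B_\red$ the quotient $B/\Nil(B)$. Monoidal functors are strong. Their unit constraints are determined by their tensor structures \cite[Section 2.4]{EGNO} and are left implicit.

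\section{Tensor actions and crossed homomorphisms}\label{sec:actions}

This section fixes the class of actions to be classified and answers Question (ii) of \cite{PSTZ}.

\subsection{Tensor actions}
Fix a Leibniz pair $(A,\cS)$, and write $x(a)$ for the action of $x\in\cS$ on $a\in A$. An \textbf{admissible representation} is an $A$-module and $\cS$-module $M$ with $x(am)=a(xm)+x(a)m$. The category $\ARep(\cS)$ of these is symmetric monoidal under $\ot_A$, and its colimits are computed on the underlying $A$-modules. Weak representations of a Lie-Rinehart algebra are the admissible representations of its underlying Leibniz pair, so everything below applies to them.

A \textbf{crossed homomorphism} is a linear map $H:\cS\to\g\ot A$ such that
$$H[x,y]=x(Hy)-y(Hx)+[Hx,Hy],\qquad x,y\in\cS.$$
Equivalently, the operators $x+Hx$ define a representation of $\cS$ on $V\ot A$ for every $\g$-module $V$. This representation is admissible, and we denote it by $\Phi_H(V)$. Then $F_H(V,M)=\Phi_H(V)\ot_AM$.

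\begin{defi}
A \textbf{tensor action} of $\Rep(\g)$ on $\ARep(\cS)$ is a module category structure of the form $F(V,M)=\Phi(V)\ot_AM$, where $\Phi:\Rep(\g)\to\ARep(\cS)$ is a $\K$-linear, colimit-preserving monoidal functor. Isomorphisms of tensor actions are monoidal isomorphisms of the functors $\Phi$. The action is \textbf{symmetric} if $\Phi$ is symmetric.
\end{defi}

Every right module endofunctor of a monoidal category is left multiplication by its value on the unit. Tensor actions are therefore exactly the linear, colimit-preserving left actions that form a bimodule category with the right action of $\ARep(\cS)$ on itself. Each $F_H$ is a symmetric tensor action.

\begin{ex}\label{ex:nontensor}
Let $A=\K$, let $\cS=\K x\oplus\K y$ be abelian, and let $\g=\K z$. The formulas
$$x(v\ot m)=v\ot xm,\qquad y(v\ot m)=v\ot ym+zv\ot xm$$
define a module category structure. The one-dimensional $\g$-module with $z=1$ fixes some characters of $\cS$ and moves others, whereas under any $F_H$ it fixes all or none. So no converse to the theorem of \cite{PSTZ} holds for arbitrary module category structures.
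\end{ex}

\subsection{Gauge equivalence}
For a commutative algebra $B$, put
$$\Gamma(B)=\exp(\g\ot\Nil(B))\subset U_B^\times .$$
By the Campbell-Hausdorff formula this is a group, and its elements are group-like. For $u\in\Gamma(A)$ the element $x(u)u^{-1}$ is primitive, so it lies in $\g\ot A$. Conjugating the operators $x+Hx$ by $u$ thus gives a new crossed homomorphism
\begin{equation}\label{eq:gauge}
(u\cdot H)(x)=u\,(Hx)\,u^{-1}-x(u)u^{-1}.
\end{equation}

We often use the following instance of Yoneda's lemma: the $B$-linear natural endomorphisms of the functor $V\mapsto V\ot B$ on $\Rep(\g)$ are the elements of $U_B$.

\begin{thm}\label{thm:iso}
For crossed homomorphisms $H,H':\cS\to\g\ot A$, the following are equivalent.
\begin{itemize}
\item[(a)] $F_H$ and $F_{H'}$ are naturally isomorphic as bifunctors.
\item[(b)] $F_H$ and $F_{H'}$ are isomorphic as tensor actions.
\item[(c)] $H'=u\cdot H$ for some $u\in\Gamma(A)$.
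\end{itemize}
\end{thm}

\begin{proof}
Clearly (c)$\Rightarrow$(b)$\Rightarrow$(a). Assume (a). Evaluation at $M=A$ gives a unit $u\in U_A$ with
$$u\,(Hx)=(H'x)\,u+x(u),\qquad x\in\cS .$$
For every prime $\mathfrak p$, the associated graded algebra of $U_{A/\mathfrak p}$ is a domain, so its units have PBW degree zero. Hence $u\in\ve(u)+U\ot\Nil(A)$. Applying $\ve$ to the equation gives $x(\ve(u))=0$. After division by $\ve(u)$ we may assume that $u\in1+U\ot I$ for a finitely generated nilpotent ideal $I$.

Let $\pi:U_A\to\g\ot A$ be the projection defined by the symmetrization $S(\g)\cong U$. It commutes with $\cS$ and with the adjoint action of $\g\ot A$. If $\xi=\pi(u)\in\g\ot I^m$, then $\pi(ue^{-\xi})\in\g\ot I^{m+1}$. Iterating, we obtain $u=vg$ with $g\in\Gamma(A)$, $v\in1+U\ot I$ and $\pi(v)=0$. Put $H''=g\cdot H$. Then $v\,(H''x)=(H'x)\,v+x(v)$, and so
$$\pi\big(v\,(H''x-H'x)\big)=[H'x,\pi(v)]+x(\pi(v))=0 .$$
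The $A$-linear endomorphism $\zeta\mapsto\pi(v\zeta)$ of $\g\ot A$ is the identity modulo $I$, hence is invertible. Therefore $H'=g\cdot H$.
\end{proof}

\section{Fiber functors on representations of Lie algebras}\label{sec:fiber}

Here we forget $\cS$. We first study monoidal functors over a field, then over a finite extension of the base, and finally over nilpotent thickenings.

\subsection{The coalgebra of a fiber functor}
\begin{defi}
A \textbf{fiber functor} over a commutative algebra $B$ is a $\K$-linear, colimit-preserving monoidal functor $\omega$ from $\Rep(\g)$ to $B$-modules. It is \textbf{trivial} if it is isomorphic to $V\mapsto V\ot B$ with the usual tensor structure. For a $B$-algebra $C$ we put $\omega_C=C\ot_B\omega$.
\end{defi}

By the Eilenberg-Watts theorem, $\omega(V)=P\ot_UV$ for the right $U_B$-module $P=\omega(U)$. Applying $\omega$ to $\Delta$ and $\ve$ makes $P$ a $B$-coalgebra with surjective counit. We write $\Delta p=p_1\ot p_2$. Naturality shows that $\Delta(pu)=\Delta(p)\Delta(u)$ and $\ve(pu)=\ve(p)\ve(u)$, and that the isomorphism $\omega(V\ot W)\to\omega(V)\ot_B\omega(W)$ is
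\begin{equation}\label{eq:mu}
p\ot(v\ot w)\longmapsto(p_1\ot v)\ot(p_2\ot w).
\end{equation}
The diagonal module $U\ot U$ is freely generated by the subspace $1\ot U$. Hence \eqref{eq:mu} for $V=W=U$ says that
$$\can:P\ot_BU_B\to P\ot_BP,\qquad p\ot u\mapsto p_1\ot p_2u,$$
is bijective. In other words, $P$ is a Galois coobject (compare \cite{Sc}). Put $\tau=(\ve\ot\id)\can^{-1}:P\ot_BP\to U_B$. This map is right $U_B$-linear in its second argument. Since $\can$ is a map of left $P$-comodules, we have $\can^{-1}(p\ot q)=p_1\ot\tau(p_2,q)$. It follows that
\begin{equation}\label{eq:tau}
p_1\tau(p_2,q)=\ve(p)q,\qquad\tau(p_1,p_2u)=\ve(p)u .
\end{equation}

\begin{lem}\label{lem:P}
The $U_B$-module $P$ is finitely generated and projective. In particular, $P$ is projective over $B$. The functor $\omega$ is trivial if and only if $P$ has a group-like element, and then $P\cong U_B$ as a module and coalgebra.
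\end{lem}

\begin{proof}
Choose $p$ with $\ve(p)=1$. Then $q=p_1\tau(p_2,q)$ exhibits a finite dual basis. If $g$ is group-like, \eqref{eq:tau} shows that the coalgebra map $U_B\to P$, $u\mapsto gu$, has inverse $\tau(g,-)$. By \eqref{eq:mu}, $\omega$ is then trivial. The converse is clear.
\end{proof}

\begin{pro}\label{pro:field}
Every fiber functor over a field $K\supset\K$ is trivial, and its coalgebra has exactly one group-like element.
\end{pro}

\begin{proof}
The only group-like element of $U_K$ is $1$, so uniqueness follows from Lemma \ref{lem:P}. A unique group-like element over the algebraic closure is Galois invariant, hence defined over $K$. So we may assume that $K$ is algebraically closed.

Choose a simple right $P$-comodule. It has finite dimension $d$, and its matrix $c=(c_{ij})\in M_d(P)$ satisfies $\Delta c_{ij}=\sum_kc_{ik}\ot c_{kj}$ and $\ve(c_{ij})=\delta_{ij}$. It suffices to show that $d=1$.

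By \eqref{eq:tau}, multiplication by $c$ is an isomorphism $U_K^d\to P^d$ of right $U_K$-modules, with inverse $(q_i)_i\mapsto(\sum_j\tau(c_{ij},q_j))_i$. Therefore the rule $ac=c\,\phi(a)$ defines an algebra homomorphism
$$\phi:M_d(K)\to M_d(K)\ot U .$$

We claim that $\phi$ is a coaction. Applying $\ve$ to the rule gives the counit axiom. Write $\phi(a)=\sum_\nu a_\nu\ot u_\nu$ and $\phi(a_\nu)=\sum_\mu a_{\nu\mu}\ot u_{\nu\mu}$. Write also $\Delta c=c'c''$, where $c'$ and $c''$ are the copies of $c$ in the two tensor factors. Applying $\Delta$ to the rule, or else moving $a$ past $c'$ and then past $c''$, we obtain
$$c'c''\sum_\nu a_\nu\Delta(u_\nu)=ac'c''=c'c''\sum_{\nu,\mu}a_{\nu\mu}(u_\nu\ot u_{\nu\mu}).$$
Multiplication by $c'c''$ is injective, and $U$ is cocommutative. Hence $(\id\ot\Delta)\phi=(\phi\ot\id)\phi$, as claimed.

The coinvariants of $\phi$ are the matrices $a$ with $ac=ca$. By Schur's lemma these are the scalars. Suppose that $d>1$. Since $U$ is a connected coalgebra, the nonzero comodule $M_d(K)/K$ has a nonzero coinvariant. So there is a nonscalar $a$ with
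$$\phi(a)=a\ot1+1\ot z,\qquad 0\neq z\in U_K,$$
and coassociativity gives $z\in\g\ot K$. Let $f$ be the minimal polynomial of $a$. Then $0=\phi(f(a))=f(a\ot1+1\ot z)$. But the term of top PBW degree on the right is $1\ot z^{\deg f}\neq0$, a contradiction.
\end{proof}

\subsection{Subintegral ideals}
\begin{defi}
Let $A[X]=A[X_1,\dots,X_n]$, where $n\geq0$. A finitely generated ideal $J\subset A[X]$ is \textbf{subintegral} if $A[X]/J$ is a finite $A$-module and has exactly one $A$-algebra homomorphism to each field over $A$.
\end{defi}

For $n=0$ the zero ideal is subintegral. If $c^2-b^3$ is nilpotent, then $(X^2-b,X^3-c)$ is subintegral. The sum of two subintegral ideals in disjoint sets of variables is subintegral.

Let $J$ be subintegral and $C=A[X]/J$. Then $A_\red\subset C_\red$ is a finite extension that is bijective on spectra and trivial on residue fields. By a result of Swan \cite[Section 2]{Sw}, every such extension is a finite tower
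\begin{equation}\label{eq:tower}
A_\red=B_0\subset\dots\subset B_l=C_\red,\qquad B_i=B_{i-1}[t_i],\quad t_i^2,t_i^3\in B_{i-1}.
\end{equation}
The equations $a^2=t^2$ and $a^3=t^3$ imply $(a-t)^3=0$. Hence $C_\red=A_\red$ whenever $A_\red$ is seminormal.

\begin{thm}\label{thm:fiber}
For every fiber functor $\omega$ over $A$, there is a subintegral ideal $J$ such that $\omega_{A[X]/J}$ is trivial. In particular, $\omega_{A_\red}$ is trivial if $A_\red$ is seminormal.
\end{thm}

\begin{proof}
By Lemma \ref{lem:P}, $P$ is a direct summand of a free $A$-module $E$. Let $\pi:E\to P$ be the projection. Choose $p\in P$ with $\ve(p)=1$, and write $\Delta p$ as a finite sum of tensors. The left factors of these tensors lie in the span of finitely many basis vectors $e_1,\dots,e_n$ of $E$.

Put $g=\sum_ie_iX_i$. Let $J\subset A[X]$ be generated by the finitely many nonzero coordinates of
$$\pi g-g,\qquad\Delta(\pi g)-g\ot g,\qquad\ve(\pi g)-1 .$$
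For an $A$-algebra $B$, the homomorphisms $A[X]/J\to B$ correspond to the group-like elements of $P\ot_AB$ that lie in $\sum_ie_iB$. In particular, $\omega_{A[X]/J}$ is trivial. Modulo $J$, each $X_iX_j$ is an $A$-linear combination of the $X_k$, so $A[X]/J$ is finite over $A$.

Let $K$ be a field over $A$. By Proposition \ref{pro:field}, $P_K=P\ot_AK$ is isomorphic to the connected coalgebra $U_K$. Its unique group-like element therefore belongs to every nonzero right coideal. The subspace $\{(\id\ot f)\Delta p: f\in P_K^*\}$ is a right coideal. It contains $p\neq0$ and lies in $\sum_ie_iK$. So there is exactly one homomorphism $A[X]/J\to K$.
\end{proof}

The algebras $A[X]/J^m$ need not be flat over $A$. The next lemma will nevertheless allow us to descend from them.

\begin{lem}\label{lem:split}
If $J$ is subintegral, then $A\to A[X]/J^m$ has an $A$-linear retraction for all large $m$.
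\end{lem}

\begin{proof}
First let $J=(X^2-b,X^3-c)$, where $\delta=c^2-b^3$ satisfies $\delta^e=0$. By base change we may take $A=\K[b,c]/(\delta^e)$. Then $b$ is a nonzerodivisor. Put $t=c/b\in A[b^{-1}]$. We have $t^2=b+\delta b^{-2}$, so
$$t^{2k}=\sum_{j<e}\binom kj b^{k-3j}\delta^j\in bA\qquad(k\geq3e).$$
Since $tb=c$, it follows that $t^k\in A$ for all $k\geq6e$. Define
$$\lambda:A[X]\to A[b^{-1}],\qquad\lambda(f)=\sum_{j<6e}\frac{(-t)^j}{j!}f^{(j)}(t).$$
Then $\lambda(1)=1$, $\lambda(X^k)=0$ for $0<k<6e$, and $\lambda(X^k)\in\mathbb Z t^k$ for every $k$. So $\lambda$ takes values in $A$. It factors through $A[b^{-1}][X]/(X-t)^{6e}$, where $X^2-b$ and $X^3-c$ are nilpotent. Hence $\lambda$ kills a power of $J$.

In general we use \eqref{eq:tower}. We construct $A$-algebras $E_i$ that retract $A$-linearly onto $A$ and satisfy $(E_i)_\red=B_i$. Let $E_0=A$. Given $E_{i-1}$, lift $t_i^2,t_i^3$ to $b,c\in E_{i-1}$ and put
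$$E_i=E_{i-1}[Y]/(Y^2-b,Y^3-c)^k .$$
For large $k$, the first case gives a retraction onto $E_{i-1}$. The map $\Spec E_i\to\Spec E_{i-1}$ is injective, and $\Spec B_i\to\Spec E_{i-1}$ is surjective. So the surjection $E_i\to B_i$, $Y\mapsto t_i$, is surjective on spectra, and $(E_i)_\red=B_i$.

Finally, lift $A[X]\to B_l$ to an $A$-algebra map $A[X]\to E_l$. It sends $J$ into $\Nil(E_l)$, and so kills some power $J^m$. Compose it with the retraction of $E_l$.
\end{proof}

\subsection{Twists and classical $r$-matrices}
We identify $\wedge^j\g$ with the skew-symmetric tensors, and let $\Alt$ be the idempotent antisymmetrizer on $U^{\ot j}$. In leg notation, with $T_{12,3}=(\Delta\ot\id)T$ and so on, put
\begin{align*}
D(T)&=T_{1,2}T_{12,3}-T_{2,3}T_{1,23},\\
\CYB(r)&=[r_{1,2},r_{1,3}]+[r_{1,2},r_{2,3}]+[r_{1,3},r_{2,3}].
\end{align*}
A \textbf{nilpotent $r$-matrix} over $B$ is an element $r\in\wedge^2\g\ot\Nil(B)$ with $\CYB(r)=0$. We use two known facts.

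The first concerns the co-Hochschild differentials
$$dw=w\ot1+1\ot w-\Delta w,\qquad dv=v_{2,3}-v_{12,3}+v_{1,23}-v_{1,2}$$
on $U$ and $U^{\ot2}$. Their kernels are $\g$ and $\wedge^2\g\oplus dU$ respectively, and $\Alt\circ\, d=0$ \cite[Section 2]{Dr2}.

The second is the existence of a universal twist.

\begin{thm}[\cite{EK,En}]\label{thm:EK}
There are expressions $T^{(j)}(r)$, $j\geq1$, with $T^{(1)}(r)=r/2$, that have the following properties. Each $T^{(j)}(r)$ is a fixed linear combination of terms formed by distributing the legs of $j$ copies of $r$ between two tensor factors and multiplying them in a prescribed order. If $B$ is a commutative algebra and $r\in\wedge^2\g\ot B$ satisfies $\CYB(r)=0$, then $D\big(1+\sum_j\hbar^jT^{(j)}(r)\big)=0$.
\end{thm}

This is the twist $J_\Phi$ of \cite{En}, specialized to skew-symmetric $r$, for which the associator is $1$. Its equation holds in the universal algebra for solutions of the classical Yang-Baxter equation, and so over any base $B$.

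For $r\in\wedge^2\g\ot\Nil(B)$ put $T(r)=1+\sum_jT^{(j)}(r)$, a finite sum. An element $T\in1+U^{\ot2}\ot\Nil(B)$ with $D(T)=0$ defines a fiber functor $V\mapsto V\ot B$, whose map \eqref{eq:mu} is the action of $T$. A unit $u\in U_B$ is an isomorphism from the functor of $T$ to that of $T'$ exactly when
$$T'=u\cdot T:=(u\ot u)\,T\,\Delta(u)^{-1}.$$
For a nilpotent $r$-matrix $r$, let $\omega_r$ be the fiber functor of $T(r)$. The form of $T(r)$ shows that $g\cdot T(r)=T(\Ad_gr)$ for $g\in\Gamma(B)$.

\begin{pro}\label{pro:twist}
Let $B$ be a commutative algebra.
\begin{itemize}
\item[(a)] A fiber functor over $B$ that is trivial over $B_\red$ is isomorphic to some $\omega_r$.
\item[(b)] The isomorphisms $\omega_r\to\omega_{r'}$ are the elements $u\in\Gamma(B)$ with $r'=\Ad_ur$.
\item[(c)] $\omega_r$ is symmetric if and only if $r=0$.
\end{itemize}
\end{pro}

\begin{proof}
Let $I$ be a nilpotent ideal of $B$. We write $\equiv_m$ for congruence modulo $I^m$. For $r,r'\in\wedge^2\g\ot I$ we have
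\begin{equation}\label{eq:lin}
r'\equiv_mr\quad\Longrightarrow\quad T(r')-T(r)\equiv_{m+1}\tfrac12(r'-r).
\end{equation}
By induction on $m$, the congruence $T(r')\equiv_mT(r)$ therefore implies $r'\equiv_mr$. We also claim that
\begin{equation}\label{eq:defect}
\CYB(r)\equiv_m0\quad\Longrightarrow\quad D(T(r))\equiv_m0\ \text{ and }\ \Alt D(T(r))\equiv_{m+1}\tfrac16\CYB(r).
\end{equation}
To see this, take $r$ with indeterminate coefficients $z_{ab}$ in a finite-dimensional subspace of $\wedge^2\g$. Let $\mathfrak c\subset\K[z]$ be generated by the coefficients of $\CYB(r)$, which are quadratic forms. By Theorem \ref{thm:EK} over $\K[z]/\mathfrak c$, the degree $j$ part $D_j$ of $D(T(r))$ has coefficients in $\mathfrak c$. Thus $D_1=0$, and $D_j$ has coefficients in $(z)\mathfrak c$ for $j\geq3$. Moreover,
$$D_2=-dT^{(2)}(r)+\tfrac14\big(r_{1,2}r_{1,3}+[r_{1,2},r_{2,3}]-r_{2,3}r_{1,3}\big).$$
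The three terms in parentheses have antisymmetrizations $\frac16$, $\frac13$ and $\frac16$ times $\CYB(r)$. Specializing the $z_{ab}$ proves \eqref{eq:defect}.

(a) Lift the group-like element over $B_\red$ to $p\in P$. The ideal $U\ot\Nil(B)$ is nil, and $P$ is finitely generated and projective. By Nakayama's lemma, $p$ is a basis of $P$ over $U_B$. So $\omega$ is the functor of the element $T$ defined by $\Delta p=(p\ot p)T$, and $D(T)=0$ by coassociativity. Let $I$ be the nilpotent ideal generated by the coefficients of $T-1$.

We show by induction on $m$ that, after replacing $T$ by some $u\cdot T$, there is $r\in\wedge^2\g\ot I$ with $T\equiv_mT(r)$ and $\CYB(r)\equiv_m0$. For $m=1$ take $r=0$. For the inductive step put $v=T-T(r)$. Then
$$0=D(T)\equiv_{m+1}D(T(r))-dv.$$
Applying $\Alt$ and \eqref{eq:defect} gives $\CYB(r)\equiv_{m+1}0$. Using \eqref{eq:defect} again, we get $dv\equiv_{m+1}0$. Hence $v\equiv_{m+1}\frac12\rho+dw$ with $\rho\in\wedge^2\g\ot I^m$ and $w\in U\ot I^m$. Now
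$$(1-w)\cdot T\equiv_{m+1}T-dw\equiv_{m+1}T(r+\rho),\qquad\CYB(r+\rho)\equiv_{m+1}0.$$
This completes the induction. Since $I$ is nilpotent, (a) follows.

(b) Suppose that $u\cdot T(r)=T(r')$. Over each residue field of $B$, the element $u$ is group-like and so equals $1$. Hence the coefficients of $u-1$, $r$ and $r'$ generate a nilpotent ideal $I$.

Suppose that $u=(1+w)g$ with $g\in\exp(\g\ot I)$ and $w\in U\ot I^m$; for $m=1$ this holds with $g=1$. Put $r''=\Ad_gr$. Then $T(r')\equiv_{m+1}T(r'')+dw$. So $r'\equiv_mr''$, and \eqref{eq:lin} gives $\frac12(r'-r'')\equiv_{m+1}dw$. The left side is skew-symmetric and the right side is symmetric, so $dw\equiv_{m+1}0$. Thus $w\equiv_{m+1}\xi$ for some $\xi\in\g\ot I^m$. Replacing $g$ by $e^\xi g$ increases $m$. Eventually $u\in\Gamma(B)$. Then $T(r')=T(\Ad_ur)$, so $r'=\Ad_ur$. The converse was noted above.

(c) The functor $\omega_r$ is symmetric exactly when $T(r)_{2,1}=T(r)$. Let $I$ be generated by the coefficients of $r$. Then $T(r)-T(r)_{2,1}\equiv_2r$, so symmetry forces $I=I^2$ and hence $I=0$. The converse is clear.
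\end{proof}

\section{Classification of tensor actions}\label{sec:main}

We now bring back $\cS$. After enlarging the Leibniz pair without changing its representation theory, we can describe every tensor action by a crossed homomorphism and an $r$-matrix.

\subsection{Enlarged Leibniz pairs}
Fix a subintegral ideal $J\subset A[X]$, and put
$$C_m=A[X]/J^m,\qquad\widehat A=\varprojlim C_m,\qquad\ft=\operatorname{span}_\K\{\partial_1,\dots,\partial_n\},\qquad\tS=\cS\oplus\ft.$$
Here $\partial_i=\partial/\partial X_i$, and $\cS$ acts on $A[X]$ through the coefficients and commutes with $\ft$. Each $y\in\tS$ maps $J^{m+1}$ into $J^m$, so $(\widehat A,\tS)$ is a Leibniz pair. For an $A$-module $M$ and a vector space $V$, put
$$\widehat M=\varprojlim C_m\ot_AM,\qquad V\hot\widehat M=\varprojlim V\ot C_m\ot_AM.$$

Let $\mathcal C_J$ be the category of admissible representations $Q$ of $(A[X],\tS)$ that are complete, meaning that $Q=\varprojlim Q_m$ with $Q_m=Q/J^mQ$. As $J$ is finitely generated, complete modules are the same as systems of $C_m$-modules $Q_m$ with $Q_m=Q_{m+1}/J^mQ_{m+1}$ \cite[Tag 09B8]{St}. The category $\mathcal C_J$ is symmetric monoidal, with product $\varprojlim Q_m\ot_{C_m}Q'_m$.

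\begin{pro}\label{pro:descent}
The functor $M\mapsto\widehat M$ is a symmetric monoidal equivalence $\ARep(\cS)\to\mathcal C_J$. A quasi-inverse is given by the invariants $Q\mapsto Q^\ft$.
\end{pro}

\begin{proof}
The functor is clearly symmetric monoidal. Take $m$ so large that Lemma \ref{lem:split} applies. Then $C_m\ot_A-$ reflects isomorphisms. Moreover $A\to C_m$ is universally injective, and hence is an effective descent morphism for modules (\cite{Me}, \cite[Tag 08XA]{St}).

We obtain descent data from Taylor's formula, as in \cite[Section 2]{BO}. Write $X$ and $Y$ for the variables in the two factors of $C_m\ot_AC_m$. The elements $Z_i=Y_i-X_i$ vanish under every homomorphism to a field, so they are nilpotent. For $Q\in\mathcal C_J$ we may thus define
$$\theta_m:Q\to Q_m\ot_AC_m,\qquad\theta_m(q)=\sum_{\alpha\in\mathbb Z_{\geq0}^n}\frac{Z^\alpha}{\alpha!}(\partial^\alpha q\ot1).$$
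The Leibniz rule gives $\theta_m(fq)=f(Y)\theta_m(q)$ for $f\in A[X]$. So $\theta_m$ factors through $Q_m$ and induces a $C_m\ot_AC_m$-linear map $C_m\ot_AQ_m\to Q_m\ot_AC_m$. This map is the identity on the diagonal. It satisfies the cocycle condition by the binomial formula, since the $\partial_i$ commute. It is therefore a descent datum, and
$$Q_m=C_m\ot_AM_m,\qquad M_m=\{q\in Q_m:\theta_m(q)=q\ot1\}.$$
The maps $M_{m+1}\to M_m$ become isomorphisms after applying $C_m\ot_A-$, so they are isomorphisms. Hence $Q=\widehat M$ for $M=\varprojlim M_m\subset Q$.

Clearly $Q^\ft\subset M$. Conversely, let $q\in M$. The map $Q_{m+1}\ot_AC_{m+1}\to Q_m[Z]/(Z)^2$ given by $Y=X+Z$ sends $0=\theta_{m+1}(q)-q\ot1$ to $\sum_iZ_i\partial_iq$. Thus $\partial_iq\in J^mQ$ for all large $m$, and $q\in Q^\ft$.

So the natural map $\widehat{Q^\ft}\to Q$ is bijective. It is $\tS$-equivariant, by the Leibniz rule and because $\cS$ preserves $Q^\ft$. Finally, for $N\in\ARep(\cS)$ the natural map $N\to(\widehat N)^\ft$ becomes an isomorphism after applying $C_m\ot_A-$, so it is an isomorphism.
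\end{proof}

\subsection{Crossed pairs and their actions}
\begin{defi}
A \textbf{crossed pair} over $J$ consists of a crossed homomorphism $H:\tS\to\g\hot\widehat A$ and a compatible system $r=(r_m)$ of nilpotent $r$-matrices over the algebras $C_m$, such that
\begin{equation}\label{eq:inv}
y(r)+[Hy\ot1+1\ot Hy,\,r]=0,\qquad y\in\tS .
\end{equation}
The \textbf{gauge group} $\widehat\Gamma=\varprojlim\Gamma(C_m)$ acts on crossed pairs by $u\cdot(H,r)=(u\cdot H,\Ad_ur)$, with $u\cdot H$ as in \eqref{eq:gauge}.
\end{defi}

Given a crossed pair, let $y\in\tS$ act on $V\hot\widehat M$ by $y+Hy$, and put
$$F_{H,r}(V,M)=(V\hot\widehat M)^\ft .$$
For $n=0$, $J=0$ and $r=0$, this is the bifunctor $F_H$ of \cite{PSTZ}.

\begin{thm}\label{thm:main}
Let $(A,\cS)$ be any Leibniz pair and $\g$ any Lie algebra.
\begin{itemize}
\item[(a)] For each crossed pair $(H,r)$ over a subintegral ideal, $F_{H,r}$ is a tensor action, with associativity constraint induced by $T(r)$.
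\item[(b)] Every tensor action is isomorphic to $F_{H,r}$ for a crossed pair over some subintegral ideal $J$. Any finitely many actions can be realized over the same $J$. If $A$ is finitely generated, one $J$ serves for all actions. If $A_\red$ is seminormal, one can take $n=0$ and $J=0$.
\item[(c)] For crossed pairs over the same $J$, the isomorphisms $F_{H,r}\to F_{H',r'}$ are exactly the elements $u\in\widehat\Gamma$ with $(H',r')=u\cdot(H,r)$.
\item[(d)] $F_{H,r}$ is symmetric if and only if $r=0$. If $A$ is reduced, every tensor action is symmetric.
\end{itemize}
\end{thm}

\begin{proof}
(a) Since $H$ is a crossed homomorphism, $\Psi(V)=V\hot\widehat A$ is an object of $\mathcal C_J$. The derivation $y+\operatorname{ad}(Hy)$ acts on the legs of $r$, and kills $r$ by \eqref{eq:inv}. So it kills $T(r)$. Hence $T(r)$ is an isomorphism $\Psi(V\ot W)\to\Psi(V)\hot\Psi(W)$ in $\mathcal C_J$. As $D(T(r))=0$, this makes $\Psi$ a monoidal functor.

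By Proposition \ref{pro:descent}, $\Phi=\Psi^\ft$ is monoidal and $F_{H,r}(V,M)=\Phi(V)\ot_AM$. We have $C_m\ot_A\Phi(V)=V\ot C_m$. For large $m$, the functor $C_m\ot_A-$ preserves colimits and reflects isomorphisms. So $\Phi$ preserves colimits.

(b) Let $\Phi$ define a tensor action, and let $\omega$ be its underlying fiber functor over $A$. We show that the action comes from a crossed pair over $J$ as soon as $\omega$ is trivial over $(A[X]/J)_\red$.

This suffices. By Theorem \ref{thm:fiber} such a $J$ exists, and $J=0$ works when $A_\red$ is seminormal. For finitely many actions, take the sum of their ideals in disjoint variables. If $A$ is finitely generated, the seminormalization of $A_\red$ \cite{Sw,Tr} lies in its normalization, so it equals $A[X]/J$ for a subintegral $J$. Every fiber functor over that ring is trivial by Theorem \ref{thm:fiber}.

By Proposition \ref{pro:twist}(a), there are isomorphisms $\eta_m:\omega_{C_m}\to\omega_{r_m}$. By Proposition \ref{pro:twist}(b), the reduction of $\eta_{m+1}$ differs from $\eta_m$ by an element of $\Gamma(C_m)$. This element lifts to $\Gamma(C_{m+1})$. Correcting $\eta_{m+1}$ and $r_{m+1}$ by the lift, we make the $\eta_m$ and $r_m$ compatible.

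Thus $\widehat{\Phi(V)}=V\hot\widehat A$, with tensor structure given by $T(r)$. The action of $y\in\tS$ differs from its action through $\widehat A$ by an $A[X]$-linear natural endomorphism. It therefore has the form $y+Hy$ with $Hy\in U\hot\widehat A$. Put $h=Hy$. The tensor structure commutes with $y$, so
$$T(r)\Delta(h)=y(T(r))+(h\ot1+1\ot h)\,T(r).$$
Let $B=C_m[\eta]/(\eta^2)$. The map $f\mapsto f+\eta\,y(f)$ is a ring homomorphism $C_{m+1}\to B$, so $r+\eta\,y(r)$ is a nilpotent $r$-matrix over $B$. The preceding equation says that
$$(1+\eta h)\cdot T\big(r+\eta\,y(r)\big)=T(r)\qquad\text{over }B.$$
By Proposition \ref{pro:twist}(b), we have $1+\eta h\in\Gamma(B)$ and $r=\Ad_{1+\eta h}(r+\eta\,y(r))$. Taking the logarithm in the first statement gives $h\in\g\ot C_m$. The second statement is \eqref{eq:inv} modulo $J^m$.

This holds for all $m$, so $H$ takes values in $\g\hot\widehat A$ and satisfies \eqref{eq:inv}. It is a crossed homomorphism because $y\mapsto y+Hy$ is a representation. Proposition \ref{pro:descent} now identifies the given action with $F_{H,r}$.

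(c) By Proposition \ref{pro:descent}, an isomorphism is a compatible system of isomorphisms $\omega_{r_m}\to\omega_{r'_m}$ whose limit commutes with $\tS$. By Proposition \ref{pro:twist}(b), this is an element $u\in\widehat\Gamma$ with $r'=\Ad_ur$ and $u(y+Hy)=(y+H'y)u$ for all $y$. The last condition means $H'=u\cdot H$.

(d) The first assertion follows from Propositions \ref{pro:descent} and \ref{pro:twist}(c). Let $A$ be reduced. The projective $A$-module $P\ot_AP$ embeds in the product of its fibers over the residue fields of $A$. Each fiber of $P$ is cocommutative by Proposition \ref{pro:field}. So $P$ is cocommutative, and the action is symmetric by \eqref{eq:mu}.
\end{proof}

\subsection{When crossed homomorphisms suffice}
We can now give the exact range in which the construction of \cite{PSTZ} is exhaustive.

\begin{thm}\label{thm:sharp}
Let $(A,\cS)$ be a Leibniz pair and $\g$ a Lie algebra.
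\begin{itemize}
\item[(a)] If $A$ is seminormal, every tensor action is isomorphic to $F_H$ for a unique crossed homomorphism $H:\cS\to\g\ot A$, by a unique isomorphism.
\item[(b)] Let $\g\neq0$. Every symmetric tensor action is isomorphic to some $F_H$ if and only if $A_\red$ is seminormal.
\end{itemize}
\end{thm}

\begin{proof}
Part (a) and the ``if'' part of (b) are Theorem \ref{thm:main} with $J=0$. In (a) we have $r=0$ and $\Gamma(A)=1$, since $A$ is reduced.

Suppose that $A_\red$ is not seminormal. Choose $b,c\in A$ such that $c^2-b^3$ is nilpotent and no $a\in A$ satisfies $a^2=b$ and $a^3=c$ in $A_\red$. Let $J=(X^2-b,X^3-c)$ and $0\neq z\in\g$. Define a crossed homomorphism of $\tS=\cS\oplus\K\partial$ by
$$H(\cS)=0,\qquad H(\partial)=-z\ot1 .$$
The action $F_{H,0}$ is symmetric. Suppose that it is isomorphic to $F_{H'}$ with $H':\cS\to\g\ot A$. By Proposition \ref{pro:descent}, $F_{H'}$ is the action of the crossed pair $(H',0)$ over $J$, where $H'(\partial)=0$. Theorem \ref{thm:main}(c) then gives $u\in\widehat\Gamma$ with $\partial(u)=zu$.

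By the PBW theorem there is a left $\K[z]$-linear projection $U\to\K[z]$ fixing $1$. Let $u_0,u_1\in\widehat A$ be the coefficients of $1$ and $z$ in the image of $u$. Then
$$\partial u_0=0,\qquad\partial u_1=u_0,$$
and $u_0-1$ and $u_1$ are nilpotent in each $C_m$. The element $a=X-u_1/u_0$ is killed by $\partial$, so $a\in A$ by Proposition \ref{pro:descent}. But $a=X$ in $(C_1)_\red\supset A_\red$. Hence $a^2=b$ and $a^3=c$ in $A_\red$, a contradiction.
\end{proof}

\begin{cor}
A commutative algebra $A$ is seminormal if and only if, for all Leibniz pairs over $A$ and all $\g$, every tensor action is isomorphic to some $F_H$.
\end{cor}

\begin{proof}
For reduced $A$ this is Theorem \ref{thm:sharp}. Otherwise choose $0\neq a\in\Nil(A)$. Take $\cS=0$, the abelian Lie algebra $\g=\K z_1\oplus\K z_2$, and $r=(z_1\wedge z_2)\ot a$. The action $F_{0,r}$ is not symmetric, while every $F_H$ is.
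\end{proof}

\section{Actions for Cartan type Lie algebras}\label{sec:cartan}

Normal domains are seminormal, as are the coordinate rings of smooth affine varieties. For $\K=\mathbb R$, so is the algebra of smooth functions on a manifold, by Joris's theorem that a function with smooth square and cube is smooth \cite{Jo}. Theorem \ref{thm:sharp}(a) thus covers all Lie algebroids, and the Witt, divergence zero and Hamiltonian algebras of \cite[Sections 4.1--4.3]{PSTZ}. We make the result explicit for the Witt algebras.

Let $A_n=\K[x_1^{\pm1},\dots,x_n^{\pm1}]$, $d_i=x_i\,\partial/\partial x_i$ and $\cW_n=\operatorname{Der}(A_n)$. The vector fields vanishing at $(1,\dots,1)$ form a subalgebra $\mathfrak m$. It has a basis consisting of the elements $e_i(k)=(x^k-1)d_i$ with $0\neq k\in\mathbb Z^n$, and we put $e_i(0)=0$.

\begin{cor}\label{cor:witt}
For any Lie algebra $\g$, the isomorphism classes of tensor actions of $\Rep(\g)$ on $\WRep(\cW_n)$ correspond bijectively to tuples $(\gamma_1,\dots,\gamma_n,\varphi)$, where $\gamma_i\in\g\ot A_n$ and $\varphi:\mathfrak m\to\g\ot A_n$ is a Lie algebra homomorphism, subject to
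$$d_i(\gamma_j)-d_j(\gamma_i)+[\gamma_i,\gamma_j]=0,\qquad d_i(\varphi(w))+[\gamma_i,\varphi(w)]=0\quad(w\in\mathfrak m).$$
The corresponding action is $F_H$ with $H(x^kd_i)=x^k\big(\gamma_i+\varphi(e_i(k))\big)$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:sharp}(a), it remains to find the crossed homomorphisms. Every linear map $H$ has the stated form for unique elements $\gamma_i$ and a unique linear map $\varphi$. Put $\nabla_i=d_i+\gamma_i$ and $\varphi_{i,k}=\varphi(e_i(k))$. Recall that $[x^kd_i,x^ld_j]=l_ix^{k+l}d_j-k_jx^{k+l}d_i$. The operators $x^k(\nabla_i+\varphi_{i,k})$ satisfy these relations if and only if
$$[\nabla_i+\varphi_{i,k},\nabla_j+\varphi_{j,l}]=l_i(\varphi_{j,k+l}-\varphi_{j,l})-k_j(\varphi_{i,k+l}-\varphi_{i,k}).$$
The right side equals $\varphi([e_i(k),e_j(l)])$. The case $k=l=0$ gives $[\nabla_i,\nabla_j]=0$, and the case $k=0$ then gives $[\nabla_i,\varphi_{j,l}]=0$. Given these, the remaining cases say that $\varphi$ is a homomorphism.
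\end{proof}

\begin{rmk}
The Shen-Larsson functor is the case $\g=\mathfrak{gl}_n$, $\gamma_i=0$ and $\varphi(e_j(k))=\sum_ik_iE_{ij}$. The change of basis in the proof is the one used by Eswara Rao \cite{ER} and Billig \cite{Bi} for individual modules. What Corollary \ref{cor:witt} adds is that no other tensor actions exist, and that different tuples give non-isomorphic ones.
\end{rmk}

\section{Conclusion}\label{sec:conclusion}

Tensor actions of $\Rep(\g)$ are classified by crossed pairs up to gauge equivalence, for every Leibniz pair and every $\g$ in characteristic zero. Over a seminormal base they are exactly the actions of \cite{PSTZ}. Further actions arise from two sources: the failure of $A_\red$ to be seminormal, and nilpotent $r$-matrices.

Questions (i) and (iii) of \cite{PSTZ}, on simple objects, are not treated here. Our results suggest two more.
\begin{itemize}
\item[(i)] Does the classification extend to Lie superalgebras, where the actions of \cite{DFG} are available?
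\item[(ii)] Can one describe the actions on $\WRep(\cW_n)$ that do not commute with $\ot_{A_n}$?
\end{itemize}

\begin{thebibliography}{CPRW}

\bibitem[BO]{BO} P. Berthelot and A. Ogus, \emph{Notes on Crystalline Cohomology}, Princeton University Press, 1978.

\bibitem[Bi]{Bi} Y. Billig, Jet modules, \emph{Canad. J. Math.} 59 (2007), 712--729.

\bibitem[CPRW]{CPRW} R. Campos, D. Petersen, D. Robert-Nicoud and F. Wierstra, Lie, associative and commutative quasi-isomorphism, \emph{Acta Math.} 233 (2024), 195--238.

\bibitem[DFG]{DFG} H. Dai, V. Futorny and H. Gao, Categorical Lie-Rinehart modules and Shen-Larsson functors, arXiv:2609.21644.

\bibitem[Da]{Da} A. Davydov, Twisted automorphisms of Hopf algebras, arXiv:0708.2757.

\bibitem[Dr1]{Dr1} V. G. Drinfeld, On constant quasiclassical solutions of the Yang-Baxter quantum equation, \emph{Soviet Math. Dokl.} 28 (1983), 667--671.

\bibitem[Dr2]{Dr2} V. G. Drinfeld, Quasi-Hopf algebras, \emph{Leningrad Math. J.} 1 (1990), 1419--1457.

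\bibitem[En]{En} B. Enriquez, A cohomological construction of quantization functors of Lie bialgebras, \emph{Adv. Math.} 197 (2005), 430--479; arXiv:math/0212325.

\bibitem[ESW]{ESW} C. Esposito, J. Schnitzer and S. Waldmann, A universal construction of universal deformation formulas, Drinfel'd twists and their positivity, arXiv:1608.00412.

\bibitem[ER]{ER} S. Eswara Rao, Partial classification of modules for Lie algebra of diffeomorphisms of $d$-dimensional torus, \emph{J. Math. Phys.} 45 (2004), 3322--3333.

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor Categories}, Amer. Math. Soc., 2015.

\bibitem[EK]{EK} P. Etingof and D. Kazhdan, Quantization of Lie bialgebras I, II, \emph{Selecta Math.} 2 (1996), 1--41, and 4 (1998), 213--231.

\bibitem[Jo]{Jo} H. Joris, Une $C^\infty$-application non-immersive qui poss\`ede la propri\'et\'e universelle des immersions, \emph{Arch. Math.} 39 (1982), 269--277.

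\bibitem[La]{La} T. A. Larsson, Conformal fields: a class of representations of Vect$(N)$, \emph{Internat. J. Modern Phys. A} 7 (1992), 6493--6508.

\bibitem[Me]{Me} B. Mesablishvili, Pure morphisms of commutative rings are effective descent morphisms for modules -- a new proof, \emph{Theory Appl. Categ.} 7 (2000), 38--42.

\bibitem[PSTZ]{PSTZ} Y. Pei, Y. Sheng, R. Tang and K. Zhao, Actions of monoidal categories and representations of Cartan type Lie algebras, \emph{J. Inst. Math. Jussieu} 22 (2023); arXiv:1908.02549.

\bibitem[RR]{RR} G. Ribeiro and Z. Rosengarten, Extensions of abelian schemes and the additive group, arXiv:2506.17393.

\bibitem[RS]{RS} L. G. Roberts and B. Singh, Subintegrality, invertible modules and the Picard group, \emph{Compositio Math.} 85 (1993), 249--279.

\bibitem[Sc]{Sc} H.-J. Schneider, Principal homogeneous spaces for arbitrary Hopf algebras, \emph{Israel J. Math.} 72 (1990), 167--195.

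\bibitem[Sh]{Sh} G. Shen, Graded modules of graded Lie algebras of Cartan type I, \emph{Sci. Sinica Ser. A} 29 (1986), 570--581.

\bibitem[St]{St} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Sw]{Sw} R. G. Swan, On seminormality, \emph{J. Algebra} 67 (1980), 210--229.

\bibitem[Tr]{Tr} C. Traverso, Seminormality and Picard group, \emph{Ann. Scuola Norm. Sup. Pisa} 24 (1970), 585--595.

\end{thebibliography}

\end{document}
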